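\documentclass[preprint,aps,prl,showpacs]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}
\title{Loss tolerance of decoy-state quantum key distribution with
setting-dependent intensity errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give closed-form finite-key bounds, valid against coherent attacks, for
decoy-state quantum key distribution in which the intensity error of a pulse
depends in an unknown way on the settings of other pulses. For relative errors
of size $\delta$ and a fixed memory length, the key rate stays proportional to
the transmittance up to a loss of order $\delta^{-1}\ln(1/\delta)$ dB. The
Cauchy--Schwarz constraints used so far cannot go beyond order $\ln(1/\delta)$
dB. We then drop every assumption on the memory and still obtain a key down to
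a transmittance of order $\delta^2$. An explicit attack shows that, among
estimates based on the counting rates of the three settings, the loss we
tolerate is optimal up to a constant factor for every memory length. For fixed
memory length the leading constant is optimal too.
\end{abstract}

\pacs{03.67.Dd, 03.67.Hk}
\maketitle

{\em Introduction.---\/}
Decoy states \cite{H03,W05,LMC05} protect quantum key distribution (QKD)
\cite{BB84} with laser pulses against photon-number splitting \cite{PNS}. They
let Alice and Bob bound the counts and errors due to single photons, and these
bounds determine the key length \cite{GLLP}. Wang \cite{W06} showed that the
method survives any pattern of bounded intensity errors. Tighter bounds and
finite-size versions followed \cite{W08,W09,Miz15}. In these proofs the error
pattern is independent of Alice's choices of settings.

In fast transmitters, however, the intensity of a pulse depends on the
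preceding settings \cite{Yos18,Tre24}, so later pulses tell Eve something about
which pulses were decoys. Yoshino {\em et al.} \cite{Yos18} removed a special
nearest-neighbour effect by sifting. Zapatero {\em et al.} \cite{Zap21} treated
all errors of relative size $\delta$ and finite memory length $\xi$ with
Cauchy--Schwarz constraints on the yields, and their method was refined in
Refs.~\cite{Six22,Li25,PA26}. These results are asymptotic, and their key rates
fall quickly with loss. A numerical finite-key proof is available when the
photon-number distribution is known for each pattern of settings \cite{Nav26}.
Unbounded memory has been handled, for bit and basis encoders, by assuming that
it decays and truncating it \cite{Per25,Six26}.

In this Letter we ask how much loss such a source can really tolerate. We find
that the answer, in dB, is exponentially larger than what Cauchy--Schwarz
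constraints can certify. We also find that a key can be made even if the memory
never decays.

{\em General idea.---\/}
Alice sends $N$ pulses. The class $c_i$ of pulse $i$ is $v$ (vacuum), $d$
(decoy) or $s$ (signal), drawn independently with probabilities
$p_v,p_d,p_s>0$. The pulse is a phase-randomized coherent state whose intensity
$\alpha_i$ is an unknown function of ${\bf c}=(c_1,\dots,c_N)$ and of a hidden
variable $\lambda$. This variable is independent of all choices of Alice and
Bob, and Eve may know it. It contains drifts and the random numbers behind any
noise. Our bounds hold for each value of $\lambda$, so we fix it from now on.
We assume that $\alpha_i\in[\mu_a^-,\mu_a^+]$ when $c_i=a$, with
\begin{equation}\label{range}
0\le\mu_v^-\le\mu_v^+<\mu_d^-\le\mu_d^+<\mu_s^-\le\mu_s^+\le1 .
\end{equation}
Thus the vacuum need not be exact. Given ${\bf c}$, the photon numbers
${\bf n}=(n_1,\dots,n_N)$ are independent, with probabilities
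$P_{n_i}(\alpha_i)$, where $P_k(x)=e^{-x}x^k/k!$.

The rest is ordinary BB84. Uniform bits are encoded without flaws, and each
party chooses the basis $Z$ or $X$ with probability $q_Z$ or $q_X$, all
independently of ${\bf c}$ and ${\bf n}$. Bob measures each pulse separately,
and his no-click operator is the same in both bases. Nothing is announced until
he has measured all pulses. Eve may act on all pulses jointly.

Let $\cD$ be the set of counts with both bases $Z$, and $\cE$ the set of
erroneous counts with both bases $X$. We write $D,E$ for their sizes, $D_a,E_a$
for the numbers of their elements in class $a$, and $D_{s1},E_{s1}$ for the
numbers that are single-photon signal pulses. Only the last two are unobserved.

Once ${\bf n}$ is given, the state that leaves Alice's lab does not depend on
${\bf c}$. Hence $(\cD,\cE)$ is independent of ${\bf c}$ given ${\bf n}$, as
was also used in Ref.~\cite{Yos18}. By Bayes' rule, the probability that
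$c_i=a$, given ${\bf n},\cD,\cE$ and all other settings, is
\begin{equation}\label{bayes}
\pi_i(a)\propto p_a\,P_{n_i}(\alpha_i^a)\,r_a,\qquad
r_a=\prod_{j\ne i}P_{n_j}(\alpha_j^a).
\end{equation}
Here $\alpha_j^a$ is $\alpha_j$ evaluated with $c_i$ replaced by $a$. For
setting-independent errors the three $r_a$ are equal, and Eq.~(\ref{bayes}) is
the starting point of Refs.~\cite{W08,W09}. Memory enters through the ratios of
the $r_a$. These are classical likelihood ratios, and they are close to 1
except with extremely small probability. An overlap between states does not
record how small that probability is.

Suppose first that the ratios are at most $g\ge1$. Define
\begin{align}
\rho_k&=g\Big(\frac{\mu_d^+}{\mu_s^-}\Big)^k e^{\mu_s^--\mu_d^+},&
\sigma&=e^{\mu_v^+}\Big(ge^{-\mu_d^-}-\frac{\rho_2}{g}e^{-\mu_s^+}\Big),
\nonumber\\
\rho'&=\frac{\mu_d^--\mu_v^+}{g\,\mu_s^+}\,e^{\mu_s^+-\mu_d^-},&
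\sigma'&=\frac{e^{-\mu_d^+}}{g},\label{coef}
\end{align}
and give two scores to a pulse of class $a$ with $k$ photons:
\begin{align}
f(v,k)&=-\frac{\sigma}{p_v},& f(d,k)&=\frac1{p_d},&
f(s,k)&=-\frac{\rho_2+(\rho_1-\rho_2){\bf 1}_{k=1}}{p_s},\nonumber\\
f'(v,k)&=\frac{\sigma'}{p_v},& f'(d,k)&=-\frac1{p_d},&
f'(s,k)&=\frac{\rho'\,{\bf 1}_{k=1}}{p_s}.\label{score}
\end{align}
Let $f_+$ and $f'_+$ be their maxima, and let $R=\max f-\min f$ and
$R'=\max f'-\min f'$. A direct calculation in Appendix I gives

{\bf Lemma 1:} Let $\pi(a)\propto p_aP_k(x_a)r_a$, where
$x_a\in[\mu_a^-,\mu_a^+]$ and $0<r_a\le g\,r_b$ for all $a,b$. Then
$\sum_a\pi(a)f(a,k)\le0$ and $\sum_a\pi(a)f'(a,k)\le0$.

Our task is therefore to show that $\sum_{i\in\cD}f(c_i,n_i)\le\Delta$ and
$\sum_{i\in\cE}f'(c_i,n_i)\le\Delta'$ with small $\Delta,\Delta'$. After
rearrangement these two inequalities read
\begin{align}
D_{s1}&\ge D^L=\frac{p_s}{\rho_1-\rho_2}\Big(\frac{D_d}{p_d}
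-\rho_2\frac{D_s}{p_s}-\sigma\frac{D_v}{p_v}-\Delta\Big),\nonumber\\
E_{s1}&\le E^U=\frac{p_s}{\rho'}\Big(\frac{E_d}{p_d}
-\sigma'\frac{E_v}{p_v}+\Delta'\Big).\label{main}
\end{align}
For $g=1$ and $\Delta=0$ the first line is the asymptotic bound of
Refs.~\cite{W08,W09}.

Fix $0<\epsilon<1$, and put $L=\ln(1/\epsilon)$ and
$\chi=q_X^2/(q_X^2+q_Z^2)$. Suppose that Eqs.~(\ref{main}) fail with
probability at most $\epsilon_0$ under every attack. Then the signal counts in
$\cD$ can be hashed to a key of length $\lfloor\ell\rfloor$, where
\begin{align}
\ell&=D^L\big[1-H(\Phi/D^L)\big]-\ell_{\rm EC}
-2\log_2\frac1{2\epsilon_{\rm PA}}-\log_2\frac2{\epsilon_{\rm EV}},\nonumber\\
\Phi&=\Big[(1-\chi)E^U+L+\sqrt{L^2+2LE^U}\Big]\Big/\chi ,\label{key}
\end{align}
with composable security parameter
$2\sqrt{\epsilon_0+\epsilon}+\epsilon_{\rm PA}+\epsilon_{\rm EV}$. This step is
standard and is recalled in Appendix III. Here $H$ is the binary entropy, set
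to 1 above $1/2$. The error-correction leakage $\ell_{\rm EC}$ is fixed by the
announced data, and $\epsilon_{\rm PA},\epsilon_{\rm EV}$ belong to privacy
amplification and error verification. The protocol aborts if $D^L\le0$, $E^U<0$
or $\ell<1$.

{\em A theorem for sources with fading memory.---\/}
In this section we assume:

(M) The intensity $\alpha_j$ depends only on $c_1,\dots,c_j$. For $l\ge1$,
changing $c_{j-l}$ alone multiplies it by a factor between $e^{-\gamma_l}$ and
$e^{\gamma_l}$.

Choose an integer $\xi\ge1$ and numbers $\kappa,\kappa'\ge0$, and set
$g=e^{\kappa+\kappa'}$. The factors of $r_a$ with $j<i$ do not depend on $a$.
Let $W_a$ be the product of the factors with $i<j\le i+\xi$, and $W'_a$ the
product of those with $j>i+\xi$. Put $Z_i=1$ if $W_a>e^\kappa W_b$ for some
$a,b$, and $Z_i=0$ otherwise. Define $Z'_i$ in the same way from $W'$ and
$\kappa'$. Lemma 1 applies to pulse $i$ when $Z_i=Z_i'=0$, so in every case
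\begin{equation}\label{local}
\sum_a\pi_i(a)f(a,n_i)\le f_+\,(Z_i+Z_i').
\end{equation}

Given ${\bf n}$, the settings are no longer independent, and random sampling
theory does not apply. We reveal them one at a time instead. Let $\cF_i$ be the
$\sigma$-algebra generated by ${\bf n},\cD,\cE,c_1,\dots,c_i$. The conditioning
in Eq.~(\ref{bayes}) is finer than $\cF_{i-1}$. Averaging Eq.~(\ref{local})
over the later settings therefore gives
\begin{equation}\label{drift}
\Ex[f(c_i,n_i)|\cF_{i-1}]\le f_+\,\Ex[Z_i+Z_i'|\cF_{i-1}].
\end{equation}
To bound the right side, let $\phi_t(u)=e^{tu}-1-t(1-e^{-u})$ and
\begin{align}
\tau&=6\inf_{t\ge1}\exp\Big[-t\kappa+\mu_s^+\sum_{l\le\xi}\phi_t(\gamma_l)\Big],
\nonumber\\
\tau'&=6\inf_{t\ge1}\exp\Big[-t\kappa'+\mu_s^+\sum_{l>\xi}\phi_t(\gamma_l)\Big].
\label{tau}
\end{align}
If $\gamma_l=0$ for all $l>\xi$, then $Z_i'=0$ always, and we take
$\kappa'=\tau'=0$ instead. In Appendix II we prove

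{\bf Lemma 2:} Except with probability $2\epsilon$,
\begin{equation}\label{B}
\sum_{i=1}^N\Ex[Z_i+Z_i'|\cF_{i-1}]\le B=2N\tau+4(\xi+1)L+N\tau'/\epsilon .
\end{equation}

The set $\cD$ is fixed by $\cF_0$. Given $\cF_0$, the $D$ terms
$f(c_i,n_i)-\Ex[f(c_i,n_i)|\cF_{i-1}]$ with $i\in\cD$ are martingale
differences, and each lies in an interval of length $R$ determined by
$\cF_{i-1}$. By the Azuma--Hoeffding inequality \cite{AH}, their sum exceeds
$R\sqrt{DL/2}$ with probability at most $e^{-L}=\epsilon$. The same steps apply
to $f'$ and $\cE$. Together with Eq.~(\ref{drift}) and Lemma 2, this proves

{\bf Theorem 1:} For every source obeying Eq.~(\ref{range}) and (M), and every
attack, Eqs.~(\ref{main}) hold except with probability $4\epsilon$, with
$g=e^{\kappa+\kappa'}$ and
\begin{equation}\label{D1}
\Delta=R\sqrt{DL/2}+f_+B,\qquad \Delta'=R'\sqrt{EL/2}+f'_+B .
\end{equation}

The square roots have the same form as for an exact source \cite{Lim14} and do
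not contain $\xi$. No pulse is discarded and the key is not split into blocks.
Infinite memory is covered as soon as $\sum_l\gamma_l^2<\infty$. Indeed,
$\phi_t(u)=O(u^2)$ for fixed $t$, so $\tau'\to0$ as $\xi\to\infty$ for any
$\kappa'>0$. Letting $\xi$ grow slowly with $N$ then makes the last two terms
of $B$ of order $o(N)$.

{\em Efficiency evaluation.---\/}
Fix nominal intensities $0=\mu_v<\mu_d<\mu_s<1$. We call a source a
$(\delta,\xi)$ {\em source} if $\mu_a^\pm=(1\pm\delta)\mu_a$ and $\alpha_i$
depends on no settings other than $c_{i-\xi},\dots,c_i$. This covers the model
of Ref.~\cite{Zap21}. Such a source obeys (M) with
\begin{equation}
\gamma_l=\gamma=\ln\frac{1+\delta}{1-\delta}\quad(l\le\xi),\qquad
\gamma_l=0\quad(l>\xi).
\end{equation}
By {\em nominal data} at transmittance $\eta$ we mean that no bit errors occur
and that, as $N\to\infty$, the counting rate of class $a$ tends to
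$S_a=1-e^{-\eta\mu_a}$ in each basis. For such data Theorem 1 gives
\begin{equation}\label{asym}
\frac{D^L}N\to\frac{p_s}{\rho_1-\rho_2}
\Big[q_Z^2(S_d-\rho_2S_s)-\frac{2\tau}{p_d}\Big],\qquad
\frac{E^U}N\to\frac{2p_sf'_+\tau}{\rho'} .
\end{equation}
We need $\tau\ll\eta$. By Eq.~(\ref{tau}), the $\kappa$ that achieves this
grows at most logarithmically with $1/\eta$.

As an example take $\mu_d=0.2$ and $\mu_s=0.6$ as in Ref.~\cite{W06}, with
$p_dq_Z^2\ge0.2$, $\xi=1$ and $\delta\le1\%$. The choice $t=3/\gamma$ gives
$\tau\le6\exp(9.77-3\kappa/\gamma)$. Hence $\tau\le10^{-4}\eta$ if we use
$\kappa=10\gamma$ at $\eta=10^{-4}$ and $\kappa=12\gamma$ at $\eta=10^{-6}$.
Let $T$ be the limit of $D^L/N$ divided by its value for an exact source
($\delta=\kappa=\tau=0$). Substitution in Eq.~(\ref{asym}) gives
Table~\ref{tab}.

\begin{table}
\caption{\label{tab}Lower bounds on $T$, the verified single-photon counts
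relative to an exact source. The constraints of Ref.~\cite{Zap21} give zero in
all six cases.}
\begin{ruledtabular}
\begin{tabular}{llll}
$\delta$ & 0.1\% & 0.5\% & 1\%\\ \hline
$\eta=10^{-4}$ & 94\% & 78\% & 59\%\\
$\eta=10^{-6}$ & 93\% & 74\% & 53\%
\end{tabular}
\end{ruledtabular}
\end{table}

We now compare with the Cauchy--Schwarz constraints
\cite{Zap21,Six22,Li25,PA26}. They link the $k$-photon yields of two classes
through a lower bound $z$ on a squared overlap, and they allow any two yields
that are both at most $1-z$. Give the two-photon pulses of class $a=d,s$ the
yield $S_a/P_2(\mu_a)\le2\eta/P_1(\mu_d)$, and give all other pulses the yield
0. This explains the nominal data with no single-photon count. So the
constraints certify nothing, however well they are optimized, once
\begin{equation}\label{barrier}
\eta\le(1-z)P_1(\mu_d)/2 .
\end{equation}
In our example the two-photon value of $z$ in Ref.~\cite{Zap21} is at most
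$e^{-6.4\delta}$, and Eq.~(\ref{barrier}) holds throughout Table~\ref{tab}.

A better estimate of the overlap cannot remove this barrier. A $(\delta,\xi)$
source may multiply the $\xi$ intensities after a given pulse by $1+\delta$ or
by $1-\delta$, according to the class of that pulse. This changes the
probability that each of them is non-empty by at least $2\delta p_s\mu_s/e$.
Any $z$ valid for all $(\delta,\xi)$ sources is thus at most
$[1-(2\delta p_s\mu_s/e)^2]^\xi$. The constraints therefore fail at $\eta$ of
order $\min\{1,\xi\delta^2\}$, which is a loss of at most
$20\log_{10}(1/\delta)+O(1)$ dB.

{\em Security for arbitrary memory.---\/}
We now drop (M). For nominal intensities $0\le\mu_v<\mu_d<\mu_s\le1$ we assume
only that
\begin{equation}\label{only}
|\alpha_i-\mu_{c_i}|\le\delta\mu_{c_i}\quad\mbox{for all }i .
\end{equation}
The error may be any function of all the settings, later ones included. Such a
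source can reveal a particular setting almost perfectly, so no useful
constraint holds pulse by pulse. But it cannot reveal many settings, and we use
this by comparing whole runs. A global comparison with an ideal source was used
for qubit sources in Ref.~\cite{MD24}.

Consider a virtual protocol with exact intensities and the same attack. Take
the coefficients (\ref{coef}) with $g=1$ and $\mu_a^\pm=\mu_a$. In the virtual
protocol the $r_a$ are equal. Lemma 1 and the martingale argument above then
show that, for any $\tilde L>0$, the event
\[
{\cal A}:\quad\sum_{i\in\cD}f(c_i,n_i)>R\sqrt{D\tilde L/2}
\]
has probability at most $e^{-\tilde L}$.

The law of $(\cD,\cE)$ given $({\bf c},{\bf n})$ is the same in the two
protocols. So the real law of $({\bf c},{\bf n},\cD,\cE)$ has the density
$\Lambda=\prod_iP_{n_i}(\alpha_i)/P_{n_i}(\mu_{c_i})$ with respect to the
virtual law. Pulses with $\mu_{c_i}=0$ contribute a factor 1. The identity
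$\sum_kP_k(x)^2/P_k(y)=e^{(x-y)^2/y}$ and Eq.~(\ref{only}) give
$\Ex_{\rm virt}\Lambda^2\le e^{N\mu_s\delta^2}$. Hence
\begin{equation}
{\Pr}_{\rm real}({\cal A})=\Ex_{\rm virt}[\Lambda{\bf 1}_{\cal A}]
\le\big[\Ex_{\rm virt}\Lambda^2\;{\Pr}_{\rm virt}({\cal A})\big]^{1/2}
\le e^{(N\mu_s\delta^2-\tilde L)/2}.
\end{equation}
This equals $\epsilon$ for $\tilde L=2L+N\mu_s\delta^2$. Treating $f'$ in the
same way, we obtain

{\bf Theorem 2:} For every source obeying Eq.~(\ref{only}), and every attack,
Eqs.~(\ref{main}) hold except with probability $2\epsilon$, with the
coefficients of the exact source and
\begin{equation}\label{D2}
\Delta=R\sqrt{D\,(L+N\mu_s\delta^2/2)},\qquad
\Delta'=R'\sqrt{E\,(L+N\mu_s\delta^2/2)} .
\end{equation}

For large $N$ the relative cost in $D^L$ is $O(\delta/\sqrt\eta)$, whatever the
memory. Alice need not measure any correlation to use this result.

{\em The largest tolerable loss.---\/}
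We return to $(\delta,\xi)$ sources, now with $1\le\xi\le\infty$, and ask
whether Theorems 1 and 2 can be improved. As usual, all loss is under Eve's
control. Call $\eta$ {\em insecure} if some $(\delta,\xi)$ source and some
attack produce the nominal data while Eve learns every sifted bit. Let $\eta_*$
be the supremum of the insecure values.

The attack we use is simple. Eve splits a two-photon pulse preferentially when
the following pulses are unusually bright, in a source where this is more
likely after a decoy. She thereby makes up the deficit of decoy counts that
would otherwise expose her. In Appendix IV we compute how often she can do this
and compare the result with Eqs.~(\ref{asym}) and (\ref{D2}). With
\begin{equation}
\Gamma=\Gamma(\delta,\xi)=\frac1\delta\ln\Big(1+\frac1{\xi\delta}\Big),\qquad
g_0=\frac{\mu_se^{-\mu_s}}{\mu_de^{-\mu_d}}>1,
\end{equation}
the outcome is

{\bf Theorem 3:} There are constants $C\ge1$ and $\delta_0>0$, depending only
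on the nominal intensities and the (positive) class and basis probabilities,
such that (i) and (ii) hold for all $0<\delta\le\delta_0$ and
$1\le\xi\le\infty$.

(i) If $\eta\ge C\min\{\delta^2,e^{-\Gamma/C}\}$, Theorem 1 or Theorem 2 gives
asymptotically at least $\eta/C$ secret bits per pulse from the nominal data.

(ii) If $\eta\le\delta^2e^{-C\Gamma}/C$, then $\eta$ is insecure.

(iii) For fixed finite $\xi$ and $\delta\to0$,
\begin{equation}\label{sharp}
\ln\frac1{\eta_*}=[1+o(1)]\,\frac{\ln g_0}{2\delta}\,\ln\frac1\delta .
\end{equation}
Theorem 1 gives a rate of order $\eta$ up to any fixed fraction, less than one,
of this loss.

By (i) and (ii), $\ln(1/\eta_*)$ is within a constant factor of
$\ln(1/\delta)+\Gamma$ for small $\delta$, uniformly in $\xi$. For
$\xi\ge\delta^{-2}$ we have $\Gamma\le1$, so $\eta_*$ itself is within a
constant factor of $\delta^2$.

The optimality statements concern analyses that use the total counts and errors
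of each class. Counts sorted by neighbouring settings can expose our attack,
and we make no optimality claim for them. We also do not claim an advantage at
low loss for a well-characterized source. Encoding flaws and detector mismatch,
which Refs.~\cite{Nav26,Six26} include, lie outside our model, as does
imperfect phase randomization.

In summary, setting-dependent intensity errors can be handled by changing a few
coefficients in the usual decoy-state formulas. A short memory then costs
little even at very high loss, and an arbitrary memory still permits a key at
transmittances above order $\delta^2$.

\section{Appendix I}
Here we prove Lemma 1. Put $u_a=P_k(x_a)r_a$. We must show that
\begin{equation}\label{two}
u_d\le\sigma u_v+[\rho_2+(\rho_1-\rho_2){\bf 1}_{k=1}]u_s,\qquad
u_d\ge\sigma'u_v+\rho'{\bf 1}_{k=1}u_s .
\end{equation}
By Eq.~(\ref{range}), $\rho_k$ is strictly decreasing in $k$. Also
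$\rho_2e^{-\mu_s^+}/g\le e^{-\mu_d^+}$, so $\sigma\ge0$.

Let $k\ge1$. Then $P_k$ is increasing on $[0,1]$, so $u_d\le\rho_ku_s$, which
gives the first inequality. For the same reason
\[
\sigma'u_v\le\Big(\frac{\mu_v^+}{\mu_d^-}\Big)^k
e^{\mu_d^--\mu_d^+-\mu_v^+}\,u_d\le\frac{\mu_v^+}{\mu_d^-}\,u_d .
\]
Hence $u_d-\sigma'u_v\ge(1-\mu_v^+/\mu_d^-)u_d\ge0$. For $k=1$ we also have
$u_d\ge g^{-1}(\mu_d^-/\mu_s^+)e^{\mu_s^+-\mu_d^-}u_s$, so
$u_d-\sigma'u_v\ge\rho'u_s$. This gives the second inequality.

Let $k=0$. Then $u_v\le r_v\le e^{\mu_v^+}u_v$, and
\[
u_d-\rho_2u_s\le\Big(ge^{-\mu_d^-}-\frac{\rho_2}ge^{-\mu_s^+}\Big)r_v
\le\sigma u_v,\qquad
u_d\ge\frac{e^{-\mu_d^+}}g\,r_v\ge\sigma'u_v .
\]
This proves Eq.~(\ref{two}) for all $k$.

\section{Appendix II}
Here we prove Lemma 2. The first step is a tail bound for a likelihood ratio,
obtained from its moments as is customary in differential privacy \cite{DP}.
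For $x,y>0$, summing the exponential series gives
\begin{equation}\label{moment}
\sum_kP_k(x)^{1+t}P_k(y)^{-t}=\exp\big[x\,\phi_t(\ln(x/y))\big].
\end{equation}
The function $\phi_t$ is convex, with minimum 0 at $u=0$. For $t\ge1$ and
$u\ge0$ we have $\phi_t(u)-\phi_t(-u)=2\sinh tu-2t\sinh u\ge0$. Hence
$0\le\phi_t(u)\le\phi_t(\gamma_l)$ whenever $|u|\le\gamma_l$.

Fix ${\bf c}$ and $i$. As functions of the photon numbers $n_j$ with
$i<j\le i+\xi$, the three $W_a$ are probability distributions, and $W_{c_i}$ is
the true one. They have a common support, because by (M) an intensity that
vanishes for one $a$ vanishes for all. Such a pulse contributes a factor 1. If
$Z_i=1$, the largest $W_a$ exceeds $e^\kappa$ times the smallest, and it is at
least $W_{c_i}$. Summing over the six ordered pairs, we get
\[
\Pr[Z_i=1|{\bf c}]\le\sum_{a\ne b}\sum_{\{n_j\}}W_a{\bf 1}_{W_a>e^\kappa W_b}
\le e^{-t\kappa}\sum_{a\ne b}\sum_{\{n_j\}}W_a^{1+t}W_b^{-t}.
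\]
By Eq.~(\ref{moment}) this gives $\Pr[Z_i=1|{\bf c}]\le\tau$. Likewise
$\Pr[Z_i'=1|{\bf c}]\le\tau'$. Markov's inequality now shows that
$\sum_i\Ex[Z_i'|\cF_{i-1}]\le N\tau'/\epsilon$ except with probability
$\epsilon$.

It remains to bound the sum of $b_i=\Ex[Z_i|\cF_{i-1}]$. We split the indices
into residue classes modulo $\xi+1$, a device also used in
Refs.~\cite{Yos18,Nav26}. Let $I$ be one such class, and put
\[
U=\prod_{i\in I}2^{-Z_i}e^{b_i/2},\qquad V=\prod_{i\in I}2^{Z_i}.
\]
By (M), $Z_i$ is a function of ${\bf n}$ and the settings up to time $i+\xi$.
So all factors of $U$ that precede the factor $i$ are determined by
$\cF_{i-1}$. Since $\Ex[2^{-Z_i}|\cF_{i-1}]=1-b_i/2\le e^{-b_i/2}$, removing
the factors from last to first gives $\Ex U\le1$. Given ${\bf c}$, the $Z_i$
with $i\in I$ depend on disjoint sets of photon numbers and are independent.
Hence $\Ex V\le(1+\tau)^{|I|}\le e^{\tau|I|}$. From
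$\Ex\sqrt{UV}\le\sqrt{\Ex U\,\Ex V}$ we obtain
\[
\Ex\exp\Big[\frac14\sum_{i\in I}(b_i-2\tau)\Big]\le1 .
\]
Averaging the exponents over the $\xi+1$ classes and using convexity gives
\[
\Ex\exp\Big[\frac{\sum_{i=1}^Nb_i-2N\tau}{4(\xi+1)}\Big]\le1 .
\]
By Markov's inequality, $\sum_ib_i\le2N\tau+4(\xi+1)L$ except with probability
$\epsilon$. This proves Lemma 2.

\section{Appendix III}
Here we derive Eq.~(\ref{key}). We use the following consequence of the
entropic uncertainty relation \cite{TR11} and leftover hashing, in the
variable-length form of Ref.~\cite{Tup24}. Suppose that, given a classical
record $w$, some $m$ of Alice's sifted bits come from $Z$ measurements of
qubits. Suppose that $X$ measurements by both parties on these pulses would
show at most $\Phi$ errors, except with probability $\epsilon_w$. Then the
$\sqrt{\epsilon_w}$-smooth min-entropy of her string, given $w$ and Eve's
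system, is at least $m[1-H(\Phi/m)]$. Hashing to at most this length, less the
last three terms of $\ell$, leaves a secrecy error of at most
$2\sqrt{\epsilon_w}+\epsilon_{\rm PA}$. Error verification adds
$\epsilon_{\rm EV}$.

Fix ${\bf c}$ and ${\bf n}$. The pulses are then Fock states with independent
bits and bases, so the memory of the source plays no further role. Each
single-photon pulse can be prepared by measuring half of a maximally entangled
pair of qubits. Bob's measurement is a basis-independent filter followed by a
two-outcome measurement.

Consider the single-photon signal pulses that pass the filter and have equal
bases. Each of them has basis $X$ independently with probability $\chi$.
Imagine that all of them are measured in $X$ and that $M$ errors occur. This
does not change the law of $({\bf c},{\bf n},\cD,\cE)$. The errors do not
depend on the basis labels, so given $M$ the number $E_{s1}$ is binomial with
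parameters $M$ and $\chi$. By the Chernoff bound,
$E_{s1}\ge\chi M-\sqrt{2\chi ML}$ except with probability $\epsilon$. Solving
for $M$ gives
\[
\chi M\le E_{s1}+L+\sqrt{L^2+2LE_{s1}} .
\]
The number of phase errors is $M-E_{s1}$, and it is then at most $\Phi$
whenever $E_{s1}\le E^U$.

Let $w$ consist of $\lambda,{\bf c},{\bf n}$, the bases, the clicks and the
results of the rounds with both bases $X$. Let $\epsilon_w$ be the probability,
given $w$, that $D_{s1}<D^L$, or $E_{s1}>E^U$, or there are more than $\Phi$
phase errors. Its average is at most $\epsilon_0+\epsilon$. If $\epsilon_w=1$,
the secrecy bound is trivial. Otherwise we apply the quoted result with
$m=D_{s1}\ge D^L$, noting that $m[1-H(\Phi/m)]$ is non-decreasing in $m$.
Averaging over $w$ and using the concavity of the square root gives the stated
security parameter.

\section{Appendix IV}
Here we prove Theorem 3. Implied constants do not depend on $\delta,\xi,\eta$,
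except that $\xi$ is fixed in (iii). We take $\delta$ so small that
Eq.~(\ref{range}) holds and $2\delta\le\gamma\le3\delta\le1$. We use
$\eta\mu_a/2\le S_a\le\eta\mu_a$ and $S_d/\mu_d\ge S_s/\mu_s$.

{\em The key rate.} Fix $0<\kappa<\ln g_0$. As $\delta\to0$ the coefficients
(\ref{coef}) converge to positive limits, with $\rho_1>\rho_2$ and
$\rho_2\to(e^\kappa/g_0)\mu_d/\mu_s$. So $S_d-\rho_2S_s$ is at least a positive
constant times $\eta$ for small $\delta$. Suppose that $\tau/\eta$ is below a
suitable constant. By Eq.~(\ref{asym}), $D^L/N$ is then at least a constant
times $\eta$, and $\Phi/D^L\le0.1$, for large $N$. As there are no errors, we
can take $\ell_{\rm EC}=o(N)$, and Eq.~(\ref{key}) gives a rate of order
$\eta$.

For Theorem 2 the same lower bound on $S_d-\rho_2S_s$ holds, with $g=1$. There
$E^U=0$ and $\lim\Delta/N\le R\delta\sqrt{\eta/2}$. So the rate is of order
$\eta$ whenever $\eta\ge C\delta^2$.

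If $\xi\gamma^2>\kappa/4$, then $\Gamma\le1/(\xi\delta^2)<36/\kappa$. For small
$\delta$ the minimum in (i) is then $\delta^2$, and (i) is proved. Now let
$\xi\gamma^2\le\kappa/4$, and put
\[
y=\frac{\kappa-\xi\gamma^2/2}{\xi\gamma},\qquad t=\frac{\ln(1+y)}\gamma .
\]
Then $y\ge\kappa/(2\xi\gamma)\ge2\gamma\ge e^\gamma-1$, so $t\ge1$. Inserting
$\mu_s^+\le1$ and $\phi_t(\gamma)\le e^{t\gamma}-1-t\gamma+t\gamma^2/2$ in
Eq.~(\ref{tau}) gives
\begin{equation}\label{bennett}
\ln\frac6\tau\ge\xi\big[(1+y)\ln(1+y)-y\big]\ge\frac{\xi y}2\ln(1+y)
\ge\frac\kappa{12\delta}\ln\Big(1+\frac\kappa{6\xi\delta}\Big).
\end{equation}
The middle step uses $\ln(1+y)\ge2y/(2+y)$. Since
$\ln(1+bx)\ge\min\{b,1\}\ln(1+x)$ for $b,x\ge0$, we get
$\tau\le6e^{-\Gamma/C}$ for large enough $C$. This proves (i).

For fixed $\xi$ and $\delta\to0$, the first bound in Eq.~(\ref{bennett}) is
$[1+o(1)](\kappa/2\delta)\ln(1/\delta)$. As $\kappa$ can be any constant below
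$\ln g_0$, this proves the lower bound on $\ln(1/\eta_*)$ in Eq.~(\ref{sharp})
and the last sentence of (iii).

{\em The attack.} Choose an integer $1\le m\le\xi$ and divide the pulses into
blocks of one leader and $m$ followers. The leader has its exact intensity. The
followers have their nominal intensities multiplied by $1+\delta$ if the leader
is a decoy, and by $1-\delta$ otherwise. This is a $(\delta,\xi)$ source.

Let $A$ be an event determined by the photon numbers of the followers. Let
$Q_d$ and $Q_s$ be its probabilities after a decoy leader and after a signal
leader. Eve measures all photon numbers and blocks every pulse except
two-photon leaders. With probability $w_1{\bf 1}_A+w_2$ she sends one photon of
such a leader to Bob without loss and stores the other. Otherwise she blocks it
too. She causes no errors, and she learns every sifted bit when the bases are
announced.

The blocks are independent and identically distributed. So the counting rate of
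class $a=d,s$ tends to $P_2(\mu_a)(w_1Q_a+w_2)/(m+1)$, and that of class $v$ is
0. The data are nominal if $w_1Q_a+w_2=Y_a$, where $Y_a=(m+1)S_a/P_2(\mu_a)$.
The solution is
\[
w_1=\frac{Y_d-Y_s}{Q_d-Q_s},\qquad w_2=\frac{Y_sQ_d-Y_dQ_s}{Q_d-Q_s}.
\]
The ratio $Y_d/Y_s=g_0(S_d/\mu_d)/(S_s/\mu_s)$ lies in $[g_0,2g_0]$ and tends
to $g_0$ as $\eta\to0$. Let $G$ be any constant with $G\ge Y_d/Y_s$. If
$Q_d\ge GQ_s>0$, then $w_1,w_2\ge0$ and $w_1+w_2\le Y_d/Q_d$. Therefore $\eta$
is insecure whenever
\begin{equation}\label{attack}
Q_d\ge GQ_s>0\qquad\mbox{and}\qquad\eta\le\frac{P_2(\mu_d)\,Q_d}{m+1}.
\end{equation}
We give two choices of $A$. Let $K\ge1$ be a constant, fixed below.

{\em Case $m\delta\le K$.} Let $A$ be the event that every follower has exactly
$k$ photons, where
\[
k=\Big\lceil\frac{2\delta+m^{-1}\ln G}\gamma\Big\rceil
\le2+\frac{\ln G}{2m\delta}.
\]
Since $k\ge1$, vacuum followers do not contribute. For $a=d,s$ we have
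\[
\frac{P_k((1+\delta)\mu_a)}{P_k((1-\delta)\mu_a)}
=e^{k\gamma-2\delta\mu_a}\ge G^{1/m},
\]
so $Q_d\ge GQ_s$. Keeping only signal followers gives
$Q_d\ge[p_s\mu_s^k/(e\,k!)]^m$, and hence
\begin{equation}\label{case1}
\ln\frac1{Q_d}\le mk\ln\frac{ek}{p_s\mu_s}.
\end{equation}
Here $mk=O(1/\delta)$. The logarithm on the right is $O(\ln[1+1/(m\delta)])$,
because $1/(m\delta)\ge1/K$. Thus $\ln(1/Q_d)=O(\Gamma(\delta,m))$.

{\em Case $m\delta>K$.} Let $J$ be the number of non-empty followers. It is
binomial with parameters $m$ and
$\beta_\pm=\sum_ap_a(1-e^{-(1\pm\delta)\mu_a})$, where the upper sign belongs
to a decoy leader. We have $p_s\mu_s/2\le\beta_+\le1-1/e$ and
$\beta_+-\beta_-\ge2\delta p_s\mu_s/e$. Write ${\rm KL}$ for the binary
relative entropy. The logarithm of the ratio of the two binomial probabilities
of $J$ is
\[
m\,{\rm KL}(\beta_+\|\beta_-)+(J-m\beta_+)
\ln\frac{\beta_+(1-\beta_-)}{\beta_-(1-\beta_+)} .
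\]
The first term is non-negative, and the last logarithm is at least
$4(\beta_+-\beta_-)$. So $Q_d\ge GQ_s$ for the event
\[
A=\{J\ge m\beta_++h\},\qquad
h=\frac{\ln G}{4(\beta_+-\beta_-)}=O(1/\delta).
\]
Put $\beta=\beta_++(h+\sqrt m)/m$. Since $m>K/\delta$, we can fix $K$ so large
that $\beta<1$. Under the binomial law with parameter $\beta$, the variance of
$J$ is at most $m/4$, so $A$ has probability at least $3/4$ by Chebyshev's
inequality. Relative entropy does not increase when $J$ is replaced by
${\bf 1}_A$. Therefore
\[
\frac34\ln\frac1{Q_d}-\ln2\le m\,{\rm KL}(\beta\|\beta_+)
\le\frac{(h+\sqrt m)^2}{m\beta_+(1-\beta_+)}
=O\Big(1+\frac1{m\delta^2}\Big).
\]
As $m\delta\ge1$, we have $1/(m\delta^2)\le2\Gamma(\delta,m)$.

In both cases $\ln(1/Q_d)=O(1+\Gamma(\delta,m))$. Take $G=2g_0$ and
$m=\min\{\xi,\lceil\delta^{-2}\rceil\}$. Then $m+1\le3\delta^{-2}$ and
$\Gamma(\delta,m)\le\Gamma(\delta,\xi)+1$, so Eq.~(\ref{attack}) gives (ii).

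Finally take $m=1$ and any constant $G>g_0$. Equation~(\ref{case1}) gives
$\ln(1/Q_d)\le[1+o(1)](\ln G/2\delta)\ln(1/\delta)$. As $\delta\to0$ we have
$k\to\infty$ and $Q_d\to0$, so the transmittances in Eq.~(\ref{attack}) tend to
0 and eventually satisfy $Y_d/Y_s\le G$. Letting $G$ approach $g_0$ proves the
upper bound on $\ln(1/\eta_*)$ in Eq.~(\ref{sharp}), and with it Theorem 3.

\begin{thebibliography}{99}
\bibitem{H03} W.-Y. Hwang, Phys. Rev. Lett. {\bf 91}, 057901 (2003).
\bibitem{W05} X.-B. Wang, Phys. Rev. Lett. {\bf 94}, 230503 (2005).
\bibitem{LMC05} H.-K. Lo, X. Ma, and K. Chen, Phys. Rev. Lett. {\bf 94}, 230504
(2005).
\bibitem{BB84} C. H. Bennett and G. Brassard, in {\em Proc. IEEE Int. Conf. on
Computers, Systems, and Signal Processing} (IEEE, New York, 1984), p.~175.
\bibitem{PNS} G. Brassard, N. L\"utkenhaus, T. Mor, and B. C. Sanders, Phys.
Rev. Lett. {\bf 85}, 1330 (2000).
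\bibitem{GLLP} D. Gottesman, H.-K. Lo, N. L\"utkenhaus, and J. Preskill,
Quantum Inf. Comput. {\bf 4}, 325 (2004).
\bibitem{W06} X.-B. Wang, ``Secure and efficient decoy-state quantum key
distribution with inexact pulse intensities,'' arXiv preprint (September 2006).
\bibitem{W08} X.-B. Wang, C.-Z. Peng, J. Zhang, L. Yang, and J.-W. Pan,
arXiv:0802.3177.
\bibitem{W09} X.-B. Wang, L. Yang, C.-Z. Peng, and J.-W. Pan, arXiv:0902.4660.
\bibitem{Miz15} A. Mizutani, M. Curty, C. C. W. Lim, N. Imoto, and K. Tamaki,
arXiv:1504.08151.
\bibitem{Yos18} K. Yoshino {\em et al.}, npj Quantum Inf. {\bf 4}, 8 (2018);
arXiv:1802.06519.
\bibitem{Tre24} D. Trefilov, X. Sixto, V. Zapatero, A. Huang, M. Curty, and
V. Makarov, arXiv:2411.00709.
\bibitem{Zap21} V. Zapatero, \'A. Navarrete, K. Tamaki, and M. Curty, Quantum
{\bf 5}, 602 (2021); arXiv:2105.11165.
\bibitem{Six22} X. Sixto, V. Zapatero, and M. Curty, arXiv:2206.06700.
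\bibitem{Li25} J.-X. Li {\em et al.}, arXiv:2501.13482.
\bibitem{PA26} M. Pivoluska and M. Ara\'ujo, arXiv:2602.04966.
\bibitem{Nav26} \'A. Navarrete, G. Curr\'as-Lorenzo, M. Pereira, and M. Curty,
arXiv:2605.12984; see also the discussion in G. Curr\'as-Lorenzo {\em et al.},
arXiv:2605.11767.
\bibitem{Per25} M. Pereira {\em et al.}, ``Quantum key distribution with
unbounded pulse correlations,'' Quantum Sci. Technol. {\bf 10}, 015001 (2025).
\bibitem{Six26} X. Sixto {\em et al.}, arXiv:2606.29943.
\bibitem{AH} W. Hoeffding, J. Am. Stat. Assoc. {\bf 58}, 13 (1963); K. Azuma,
T\^ohoku Math. J. {\bf 19}, 357 (1967).
\bibitem{Lim14} C. C. W. Lim, M. Curty, N. Walenta, F. Xu, and H. Zbinden,
Phys. Rev. A {\bf 89}, 022307 (2014).
\bibitem{MD24} A. Marwah and F. Dupuis, ``Proving security of BB84 under source
correlations,'' arXiv:2402.12346.
\bibitem{DP} I. Mironov, ``R\'enyi differential privacy,'' in {\em Proc. 30th
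IEEE Computer Security Foundations Symposium} (2017), p.~263.
\bibitem{TR11} M. Tomamichel and R. Renner, Phys. Rev. Lett. {\bf 106}, 110506
(2011).
\bibitem{Tup24} D. Tupkary, S. Nahar, P. Sinha, and N. L\"utkenhaus, ``Phase
error rate estimation in QKD with imperfect detectors,'' arXiv:2408.17349.
\end{thebibliography}
\end{document}
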